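\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sV}{{\mathcal V}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title[Riemann-Roch for Higher Equivariant $K$-theory]
{A Short Proof of Riemann-Roch for Higher Equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Our aim is to give a short proof of Krishna's equivariant Riemann-Roch
theorem. For a linear algebraic group $G$ acting on a smooth quasi-projective
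scheme $X$ over any field, this theorem identifies
$K^G_i(X)\otimes_{R(G)}\wh{R(G)}$ with $CH^*_G(X,i)\otimes_{S(G)}\wh{S(G)}$
rationally. We deduce it from the non-equivariant theorem by means of two
localization sequences, one for the zero section of a representation and one
for the fixed locus of a one-dimensional torus. The argument also shows that
the adic completion of $K^G_i(X)$ is the full product $\prod_j CH^j_G(X,i)$
for every $i\ge 0$.
\end{abstract}

\maketitle

\section{Introduction}
We work over an arbitrary field $k$. A {\sl linear algebraic group} is a smooth
affine group scheme $G$ over $k$. A {\sl $G$-scheme} is a quasi-projective
$k$-scheme with a linear action of $G$, that is, one which has an equivariant
immersion into the projective space of a representation. We write $\sV_G$ for
the category of smooth $G$-schemes, which need not be connected. For
$X\in\sV_G$, we have Thomason's equivariant $K$-groups $K^G_i(X)$ and the
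equivariant higher Chow groups $CH^*_G(X,i)=\bigoplus_{j\ge0}CH^j_G(X,i)$ of
Edidin and Graham. All these groups have rational coefficients throughout.

When $G$ is trivial, the Chern character of Gillet \cite{Gillet} is an
isomorphism $K_i(X)\to CH^*(X,i)$ by a theorem of Bloch \cite{Bloch}. For other
groups the two theories already differ at a point: for $\G_m$, one gets
Laurent polynomials on one side and polynomials on the other. The $K$-theory
of finite group actions was described in \cite{Vistoli}, and that of actions
with finite stabilizers in \cite{Toen} and \cite{VV0}. For general actions,
the comparison was first made for $i=0$, after completing at the ideal of
virtual representations of rank zero. In the smooth case it reads as follows.

\begin{thm}[Edidin-Graham, \cite{EG3}]\label{thm:EG}
For $X\in\sV_G$, the Riemann-Roch map identifies the completion of $K^G_0(X)$
with $\prod_{j\ge0}CH^j_G(X,0)$.
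\end{thm}

Krishna extended this to all $i$, and showed that it is enough to complete the
coefficient rings. To state his result, put $R(G)=K^G_0(k)$ and
$S(G)=CH^*_G(k,0)$. Let $I_G\subset R(G)$ be the kernel of the rank, and let
$J_G\subset S(G)$ be the ideal generated by the elements of positive degree.
A hat denotes the $I_G$-adic completion of an $R(G)$-module, or the $J_G$-adic
completion of an $S(G)$-module.

\begin{thm}[Krishna, {\cite[Theorem~1.2]{Krishna}}]\label{thm:main}
For $X\in\sV_G$ and $i\ge0$, the Chern character induces a commutative square
\begin{equation}\label{eqn:main}
\xymatrix@C3pc{
K^G_i(X)\otimes_{R(G)}\wh{R(G)} \ar[r]^-{\wt{ch}^G_X}\ar[d] &
CH^*_G(X,i)\otimes_{S(G)}\wh{S(G)}\ar[d]\\
\wh{K^G_i(X)}\ar[r]^-{\wh{ch}^G_X} & \wh{CH^*_G(X,i)}.}
\end{equation}
Both horizontal arrows are bijective and both vertical arrows are injective.
The maps $\wt{ch}^G_X$ and $\wh{ch}^G_X$ respect products, and pull-backs along
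morphisms of $\sV_G$.
\end{thm}

The purpose of this paper is to give a short proof of this theorem. The proof
also yields the following.

\begin{cor}\label{cor:RR}
For $X\in\sV_G$ and $i\ge0$, one has
$\wh{CH^*_G(X,i)}=\prod_{j\ge0}CH^j_G(X,i)$, and the Riemann-Roch map is an
isomorphism
\[
\wh{K^G_i(X)}\xrightarrow{\ \cong\ }\prod_{j\ge0}CH^j_G(X,i).
\]
\end{cor}

With $\wh{CH^*_G(X,i)}$ as the target, this is \cite[Corollary~1.3]{Krishna}.
With the product as the target, it is proved in \cite{Krishna2} for reductive
groups acting on projective schemes, for toric varieties, and for $G=\G_m$.

Let us compare our proof with the original one. The Chern character takes
values in $\prod_jCH^j_G(X,i)$, and the main difficulty is to show that it
lands in the submodule $CH^*_G(X,i)\otimes_{S(G)}\wh{S(G)}$. In \cite{Krishna},
this is done for diagonalizable groups with the decomposition theorem of
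Vezzosi and Vistoli \cite{VV} and its analogue for higher Chow groups. The
analogue is built from a self-intersection formula and from specialization
maps, which must then be compared with those of $K$-theory. That proof also
uses Thomason's generic slice theorem, Theorem~\ref{thm:EG}, and the comparison
of adic topologies in \cite{EG3}. The later completion and Riemann-Roch
theorems of \cite{CJ}, \cite{TV}, \cite{KR} and \cite{KN} are about derived
completions or Borel-type $K$-theory, and not about the top row of
\eqref{eqn:main}.

We use none of these results. Our proof rests on three observations.
\begin{enumerate}
\item An element of the product lies in the tensor product exactly when its
homogeneous components generate a finite module. This can be tested after any
injective homogeneous map. For a torus, multiplication by a product of linear
forms, together with restriction to the complement of a fixed locus, gives
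such a map.
\item If a torus acts with finite stabilizers, then the groups of $X$ are both
subgroups and quotients of those of a scheme with a free action. Bloch's
theorem thus gives injectivity and surjectivity at the same time.
\item For $G\subset GL_n$, the necessary comparison of $\wh{R(G)}$ with
$\wh{R(GL_n)}$ follows from the theorem for the $GL_n$-scheme $GL_n/G$.
\end{enumerate}

Several ingredients are borrowed. The use of punctured representations, and
the passage from tori to $GL_n$ and then to all groups, go back to Atiyah and
Segal \cite{AS}; see also \cite{EG3} and \cite{Krishna}. Lemma~\ref{lem:kill}
is the usual argument behind the concentration theorems of \cite{Thomason2}
and \cite{EG2}. The principle that a non-zero-divisor breaks up a localization
sequence comes from Atiyah and Bott \cite{AB}, and it is central to \cite{VV}
and \cite{Krishna}. Part~(i) of Lemma~\ref{lem:graded} and the injectivity in
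part~(ii) are in \cite[Proposition~4.1]{Krishna}; we include their proofs.

The paper is arranged as follows. Section~2 lists the standard results that we
assume and recalls the equivariant Chern character. Section~3 contains the
finiteness criterion. Torus actions with finite stabilizers are treated in
Section~4, and all torus actions in Section~5. Section~6 prepares the passage
to other groups, and Section~7 completes the proofs.

\section{The Equivariant Chern Character}
A {\sl good pair} for $j\ge0$ consists of a representation $V$ of $G$ and an
invariant open set $E\subset V$, such that $V-E$ has codimension greater than
$j$ and $E$ is a $G$-torsor over a quasi-projective scheme. For $X\in\sV_G$,
the quotient $X_G=(X\times E)/G$ is smooth and quasi-projective, and
$CH^j_G(X,i)=CH^j(X_G,i)$ by definition.

Let $h^G_i(X)$ stand for either $K^G_i(X)$ or $CH^*_G(X,i)$, with $h^G_i=0$ for
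$i<0$. We use the following basic properties ({\sl cf.} \cite{Thomason1} for
$K$-theory, and \cite{Bloch}, \cite{Bloch2}, \cite{EG1} for higher Chow
groups).

\begin{itemize}
\item[(P1)] The sum $\bigoplus_ih^G_i(X)$ is a graded ring, contravariant in
$X$ and in $G$. Pull-back to an equivariant torsor under a vector bundle is an
isomorphism.
\item[(P2)] A closed immersion $\iota:Z\to X$ in $\sV_G$ with open complement
$\rho:U\to X$ gives an exact sequence of $h^G_0(X)$-modules
\[
\cdots\to h^G_i(Z)\xrightarrow{\iota_*}h^G_i(X)\xrightarrow{\rho^*}
h^G_i(U)\xrightarrow{\partial}h^G_{i-1}(Z)\to\cdots,
\]
compatible with flat pull-back. One has $\iota_*\iota^*(x)=\iota_*(1)\,x$.
\item[(P3)] If $X$ is a $G$-torsor over a quasi-projective scheme $Q$, then
$h^G_i(X)=h_i(Q)$. If $G$ is a closed subgroup of $L$, then
$L\times^GX\in\sV_L$, and restriction is an isomorphism
$h^L_i(L\times^GX)\cong h^G_i(X)$.
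\item[(P4)] For an equivariant vector bundle $F$ of rank $n$ on $X$, the map
$(x_a)\mapsto\sum_{a=0}^{n-1}\xi^ax_a$ is an isomorphism
$h^G_i(X)^{n}\cong h^G_i(\P(F))$. Here $\xi$ is the class of the tautological
line bundle, or its first Chern class.
\end{itemize}

On higher Chow groups, $\iota_*$ and $\partial$ shift degrees by the
codimension of $Z$, separately on each of the finitely many parts of $Z$ where
the codimension is constant. Such shifts do not affect anything below.

We also use the Grothendieck group $G^G_0(Y)$ of equivariant coherent sheaves
on a possibly singular $G$-scheme $Y$. It equals $K^G_0(Y)$ if $Y$ is smooth,
and an invariant closed subscheme $Y'\subset Y$ gives an exact sequence of
$R(G)$-modules
\begin{equation}\label{eqn:G0}
G^G_0(Y')\to G^G_0(Y)\to G^G_0(Y-Y').
\end{equation}

The only Riemann-Roch theorem that we assume is the non-equivariant one; see
\cite{Gillet} and \cite[\S7, Theorem~9.1]{Bloch}. The compatibility with
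$\partial$ is also the residual Riemann-Roch formula of \cite{Deglise}.

\begin{thm}[Bloch, Gillet]\label{thm:BG}
For smooth quasi-projective $k$-schemes $X$, the Chern character
$ch_X:\bigoplus_iK_i(X)\to\bigoplus_iCH^*(X,i)$ is an isomorphism of graded
rings which commutes with pull-backs. If $Z\subset X$ is a smooth closed
subscheme with normal bundle $N$ and complement $U$, then the maps
$Td(N)^{-1}ch_Z$, $ch_X$ and $ch_U$ form a morphism of localization sequences.
\end{thm}

Put $\ov{CH}_G(X,i)=\prod_{j\ge0}CH^j_G(X,i)$. As in \cite{EG3} and
\cite{Krishna}, define
\[
ch^G_X:K^G_i(X)\to\ov{CH}_G(X,i)
\]
by taking as its $j$th component the composite
\[
K^G_i(X)\to K^G_i(X\times E)=K_i(X_G)\xrightarrow{ch}CH^j(X_G,i),
\]
where $(V,E)$ is a good pair for $j$. Two good pairs give the same map, as one
sees by pulling back to $(X\times E\times E')/G$. By the first assertion of
Theorem~\ref{thm:BG}, $ch^G_X$ is multiplicative and natural in $X$ and in $G$,
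and it equals $ch_Q$ when $X$ is a torsor over $Q$ as in (P3).

The equivariant Todd class $Td(X)$ of the tangent bundle of $X$ is a unit of
$\ov{CH}_G(X,0)$. We put $\tau_X=Td(X)\cdot ch^G_X$.

\begin{lem}\label{lem:tau}
In the situation of {\rm (P2)}, the maps $\tau_Z$, $\tau_X$ and $\tau_U$ form
a morphism from the localization sequence of $K^G$ to that of $\ov{CH}_G$.
\end{lem}
\begin{proof}
Let $N$ be the normal bundle of $Z$. Pull-back along $X\times E\to X$ respects
localization sequences, and the normal bundle of $Z_G$ in $X_G$ is $N_G$. So
Theorem~\ref{thm:BG}, applied with good pairs for all large $j$, shows that
$Td(N)^{-1}ch^G_Z$, $ch^G_X$ and $ch^G_U$ form a morphism of sequences. Now
multiply by $Td(X)$, which restricts to $Td(Z)Td(N)$ on $Z$ and to $Td(U)$ on
$U$.
\end{proof}

\section{Completions Of Graded Modules}
Let $S=\bigoplus_{j\ge0}S_j$ be a finitely generated commutative graded
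$\Q$-algebra with $S_0=\Q$, and let $J=S_{\ge1}$. A graded $S$-module
$P=\bigoplus_{j\ge0}P_j$ has three completions, related by natural maps
\[
\wt P=P\otimes_S\wh S\ \longrightarrow\ \wh P=\varprojlim P/J^mP
\ \longrightarrow\ \ov P=\prod_jP_j .
\]
For $x\in\ov P$, let $\langle x\rangle\subset P$ be the submodule generated by
the homogeneous components of $x$.

\begin{lem}\label{lem:graded}
With this notation, the following hold.
\begin{itemize}
\item[(i)] If $P$ is generated in bounded degree, then $\wh P=\ov P$. In
particular, $\wh S=\ov S$.
\item[(ii)] The map $\wt P\to\ov P$ is injective. Its image is the set of $x$
for which $\langle x\rangle$ is finitely generated.
\item[(iii)] Let $f:P\to P'$ and $g:P\to P''$ be homogeneous $S$-linear maps,
of any degrees, with $\ker f\cap\ker g=0$. If $x\in\ov P$ satisfies
$f(x)\in\wt{P'}$ and $g(x)\in\wt{P''}$, then $x\in\wt P$.
\end{itemize}
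\end{lem}
\begin{proof}
(i) Choose $d\ge1$ such that the algebra $S$ and the module $P$ are generated
in degrees at most $d$. Then $P_{\ge d(m+1)}\subset J^mP\subset P_{\ge m}$ for
all $m$.

(ii) The functors $P\mapsto\wt P$ and $P\mapsto\ov P$ are exact, and they agree
on finite graded free modules. As $S$ is Noetherian, they agree on all
finitely generated graded modules. In general, let $F$ run through the
finitely generated graded submodules of $P$. Then
\[
\wt P=\varinjlim\wt F=\bigcup\ov F\subset\ov P .
\]
Finally, $x\in\ov F$ if and only if $\langle x\rangle\subset F$, and submodules
of $F$ are finitely generated.

(iii) The map $(f,g)$ embeds $\langle x\rangle$ in
$\langle f(x)\rangle\oplus\langle g(x)\rangle$. Now apply (ii).
\end{proof}

From now on we regard $\wt P$ as a submodule of $\ov P$. We abbreviate the two
upper terms of \eqref{eqn:main} to $\wt K^G_i(X)$ and $\wt{CH}_G(X,i)$.

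\section{Torus Actions With Finite Stabilizers}
In this section and the next, $T$ is a split torus of rank $r$ with character
group $M$. Then $R(T)=\Q[M]$, and $S(T)$ is the polynomial ring on
$c_1(\lambda_1),\dots,c_1(\lambda_r)$ for any basis $\lambda_1,\dots,\lambda_r$
of $M$. Since $ch(\chi)=\exp c_1(\chi)$ for $\chi\in M$, the Chern character
identifies $\wh{R(T)}$ with $\wh{S(T)}$. We call this power series ring
$\Lambda_T$. It is flat over $R(T)$ and over $S(T)$, and
\begin{equation}\label{eqn:unit}
1-\chi\ \text{ is a unit multiple of }\ c_1(\chi)\ \text{ in }\Lambda_T .
\end{equation}
We extend $ch^T_X$ and $\tau_X$ to $\Lambda_T$-linear maps
$\wt K^T_i(X)\to\ov{CH}_T(X,i)$. The localization sequences of $\wt K^T$,
$\wt{CH}_T$ and $\ov{CH}_T$ are exact, and Lemma~\ref{lem:tau} remains valid
for the extended maps.

\begin{defn}
We say that $X\in\sV_T$ {\sl satisfies} (RR) if, for all $i\ge0$,
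\begin{itemize}
\item[(a)] $\tau_X$ maps $\wt K^T_i(X)$ bijectively onto $\wt{CH}_T(X,i)$, and
\item[(b)] the $S(T)$-module $CH^*_T(X,i)$ is generated in bounded degree.
\end{itemize}
\end{defn}

Condition (b) is needed only for Corollary~\ref{cor:RR}.

Given $X\in\sV_T$, fix an equivariant immersion $X\subset\P^m$, where $T$
scales the coordinates $x_0,\dots,x_m$ by characters $\mu_0,\dots,\mu_m$. For
$\sigma\subset\{0,\dots,m\}$, let $X_\sigma\subset X$ be the reduced locally
closed subscheme on which the non-zero coordinates are exactly the $x_a$ with
$a\in\sigma$. Put
\[
\Sigma(X)=\{\sigma: X_\sigma\ne\emptyset\},\qquad
M_\sigma=\langle\,\mu_a/\mu_b: a,b\in\sigma\,\rangle\subset M .
\]
The stabilizer of any point of $X_\sigma$ is the common kernel of the
characters in $M_\sigma$. It is finite if and only if $M_\sigma$ has finite
index in $M$.

\begin{lem}\label{lem:kill}
Choose a character $\chi_\sigma\in M_\sigma$ for each $\sigma\in\Sigma(X)$.
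Then the element $\prod_\sigma c_1(\chi_\sigma)$ of $\Lambda_T$ maps to zero in
the rings $\wt K^T_0(X)$ and $\ov{CH}_T(X,0)$. It therefore annihilates
$\wt K^T_i(X)$ and $\ov{CH}_T(X,i)$ for all $i$.
\end{lem}
\begin{proof}
On $X_\sigma$, a monomial in the invertible functions $x_a/x_b$, with
$a,b\in\sigma$, trivializes the equivariant line bundle given by
$\chi_\sigma$. Hence $1-\chi_\sigma$ annihilates $G^T_0(X_\sigma)$. List the
strata in order of increasing $|\sigma|$, so that the union of any initial
segment is closed in $X$. Repeated use of \eqref{eqn:G0} shows that
$\prod_\sigma(1-\chi_\sigma)$ annihilates $G^T_0(X)=K^T_0(X)$. By
\eqref{eqn:unit}, this gives the vanishing in $\wt K^T_0(X)$. Applying
$ch^T_X$ gives the vanishing in $\ov{CH}_T(X,0)$.
\end{proof}

\begin{prop}\label{prop:finite}
If $T$ acts on $X\in\sV_T$ with finite stabilizers, then $X$ satisfies
{\rm (RR)}.
\end{prop}
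\begin{proof}
We may assume that $n=|\Sigma(X)|$ is positive. For $\lambda\in M$, some power
$\lambda^d$ with $d\ge1$ lies in $M_\sigma$ for every $\sigma\in\Sigma(X)$.
Taking $\chi_\sigma=\lambda^d$ in Lemma~\ref{lem:kill}, we find that
\begin{equation}\label{eqn:nil}
c_1(\lambda)^n=0\quad\text{in }\wt K^T_0(X)\text{ and in }\ov{CH}_T(X,0).
\end{equation}
Let $\lambda_1,\dots,\lambda_r$ be a basis of $M$, and let $V_s$ be the sum of
$n$ copies of the character $\lambda_s$. Put $Y_0=X$ and
$Y_s=Y_{s-1}\times(V_s-0)$ for $1\le s\le r$. We prove the following by
descending induction on $s$.

\smallskip\noindent
$(*_s)$ {\sl For every $i$, the module $CH^*_T(Y_s,i)$ vanishes in large
degrees, and $\tau:\wt K^T_i(Y_s)\to\ov{CH}_T(Y_s,i)$ is bijective.}
\smallskip

\noindent
The proposition follows from $(*_0)$, since $P=\wt P=\ov P$ for a graded module
$P$ which vanishes in large degrees.

The scheme $\prod_s(V_s-0)$ is a $T$-torsor over $(\P^{n-1})^r$. Hence $Y_r$ is
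a $T$-torsor over a smooth quasi-projective scheme $Q$, and
$CH^j_T(Y_r,i)=CH^j(Q,i)$ is zero for $j>\dim Q+i$. By Theorem~\ref{thm:BG},
the $R(T)$-linear map $\tau:K^T_i(Y_r)\to\ov{CH}_T(Y_r,i)$ is bijective. A power
of $I_T$ annihilates the target, and hence the source. So
$K^T_i(Y_r)=\wt K^T_i(Y_r)$, and $(*_r)$ holds.

Now assume $(*_s)$ with $s\ge1$, and write $Y=Y_{s-1}$. Let
$\iota:Y\to Y\times V_s$ be the zero section, and let $p$ be the projection to
$Y$. In both theories,
\[
\iota_*(y)=\iota_*\iota^*p^*(y)=\iota_*(1)\,p^*(y).
\]
The class $\iota_*(1)$ is $(1-\lambda_s^{-1})^n$ in $K$-theory, by the Koszul
resolution, and it is $c_1(\lambda_s)^n$ in the Chow ring. By \eqref{eqn:unit}
and \eqref{eqn:nil}, the map $\iota_*$ is therefore zero on $\wt K^T_i$ and on
$\ov{CH}_T$. Lemma~\ref{lem:tau} now gives a commutative diagram with exact rows
\[
\xymatrix@C1pc{
0\ar[r]&\wt K^T_i(Y\times V_s)\ar[r]\ar[d]^{\tau}&
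\wt K^T_i(Y_s)\ar[r]^-{\partial}\ar[d]^{\cong}&
\wt K^T_{i-1}(Y)\ar[r]\ar[d]^{\tau_Y}&0\\
0\ar[r]&\ov{CH}_T(Y\times V_s,i)\ar[r]&
\ov{CH}_T(Y_s,i)\ar[r]^-{\partial}&\ov{CH}_T(Y,i-1)\ar[r]&0.}
\]
The left vertical map is thus injective and the right one is surjective. Under
the isomorphisms $p^*$ of (P1), the left map is $\tau_Y$ multiplied by the unit
$Td(V_s)$. Since $i$ is arbitrary, $\tau_Y$ is bijective for all $i$. The
bottom row also embeds $CH^j_T(Y,i)$ in $CH^j_T(Y_s,i)$. This proves
$(*_{s-1})$.
\end{proof}

\section{Riemann-Roch For All Torus Actions}
\begin{thm}\label{thm:torus}
Every $X\in\sV_T$ satisfies {\rm (RR)}.
\end{thm}
\begin{proof}
We use induction on the rank $r$ and, for fixed $r$, on the number
$|\Sigma(X)|$ of strata of the chosen immersion. By
Proposition~\ref{prop:finite}, we may assume that some stabilizer is infinite.
Then some subtorus $H\cong\G_m$ of $T$ has a non-empty fixed locus $Z=X^H$.
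This is a smooth closed subscheme of $X$ \cite[Proposition~A.8.10]{CGP}, and it
is $T$-invariant. As a set, it is the union of the strata $X_\sigma$ for which
$M_\sigma$ is trivial on $H$. The complement $U=X-Z$ has fewer strata than $X$,
so it satisfies (RR). Let $\iota$ and $\rho$ be the inclusions of $Z$ and $U$.

\smallskip\noindent
{\sl Step 1: $Z$ satisfies} (RR). Choose a splitting $T=T'\times H$. Let
$\lambda:T\to H=\G_m$ be the projection, and put $t=c_1(\lambda)$. Since $H$
acts trivially on $Z$, pull-back along $T\to T'$ gives isomorphisms
\begin{equation}\label{eqn:fixed}
\begin{aligned}
K^T_i(Z)&=K^{T'}_i(Z)\otimes_\Q\Q[\lambda^{\pm1}],\\
CH^*_T(Z,i)&=CH^*_{T'}(Z,i)\otimes_\Q\Q[t].
\end{aligned}
\end{equation}
The first comes from the decomposition of an equivariant bundle into
$H$-weight bundles. The second is (P4), because we can take
$Z_T=Z_{T'}\times\P^N$ with $N$ large. Hence
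\[
\wt K^T_i(Z)=\wt K^{T'}_i(Z)\otimes_{\Lambda_{T'}}\Lambda_T,\qquad
\wt{CH}_T(Z,i)=\wt{CH}_{T'}(Z,i)\otimes_{\Lambda_{T'}}\Lambda_T .
\]
By naturality in the group, the map $\tau_Z$ for $T$ is the $\Lambda_T$-linear
extension of the map $\tau_Z$ for $T'$. As $T'$ has rank $r-1$, both (a) and
(b) follow by induction.

\smallskip\noindent
{\sl Step 2: the localization sequence breaks up.} For each
$\sigma\in\Sigma(U)$, choose $\chi_\sigma\in M_\sigma$ which is non-trivial on
$H$, and put
\[
e=\prod_{\sigma\in\Sigma(U)}c_1(\chi_\sigma)\in S(T).
\]
This homogeneous element annihilates $\wt K^T_i(U)$ and $CH^*_T(U,i)$ for all
$i$, by Lemma~\ref{lem:kill}. Each of its factors has the form $wt+\ell$, with
$w$ a non-zero integer and $\ell\in S(T')$. Looking at leading coefficients
with respect to $t$ in \eqref{eqn:fixed}, we see that multiplication by $e$ is
injective on $CH^*_T(Z,i)$ for all $i$. The boundary maps of higher Chow groups
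are therefore zero, and we get exact sequences
\begin{equation}\label{eqn:short}
0\to CH^*_T(Z,i)\xrightarrow{\iota_*}CH^*_T(X,i)
\xrightarrow{\rho^*}CH^*_T(U,i)\to0 .
\end{equation}
Condition (b) for $X$ follows. We also see that $e$ is injective on
$\ker\rho^*$, that is,
\begin{equation}\label{eqn:ker}
\ker e\cap\ker\rho^*=0\quad\text{in }CH^*_T(X,i).
\end{equation}

\smallskip\noindent
{\sl Step 3: $\tau_X$ takes values in $\wt{CH}_T(X,i)$.} Let
$\alpha\in\wt K^T_i(X)$ and $x=\tau_X(\alpha)$. Since $\rho^*(e\alpha)=0$, we
have $e\alpha=\iota_*\beta$ for some $\beta\in\wt K^T_i(Z)$. By
Lemma~\ref{lem:tau} and (RR) for $Z$ and $U$,
\[
ex=\iota_*\tau_Z(\beta)\in\wt{CH}_T(X,i),\qquad
\rho^*x=\tau_U(\rho^*\alpha)\in\wt{CH}_T(U,i).
\]
So $x\in\wt{CH}_T(X,i)$ by \eqref{eqn:ker} and Lemma~\ref{lem:graded}(iii).

\smallskip
We now know that $\tau$ is a morphism from the localization sequence of
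$\wt K^T$ to that of $\wt{CH}_T$. It is bijective on the terms belonging to $Z$
and $U$, and the five lemma gives condition (a) for $X$.
\end{proof}

\begin{cor}\label{cor:torus}
For $X\in\sV_T$ and $i\ge0$, the Chern character $ch^T_X$ maps $\wt K^T_i(X)$
bijectively onto $\wt{CH}_T(X,i)$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:torus}, there is $\alpha\in\wt K^T_0(X)$ with
$\tau_X(\alpha)=1$, that is, with $ch^T_X(\alpha)=Td(X)^{-1}$. Then both
$Td(X)=\tau_X(1)$ and $Td(X)^{-1}=\tau_X(\alpha^2)$ lie in the ring
$\wt{CH}_T(X,0)$. So multiplication by $Td(X)$ is an automorphism of
$\wt{CH}_T(X,i)$, and the claim follows from the theorem.
\end{proof}

\section{From Tori To Arbitrary Groups}
Let $L=GL_n$, and let $T$ be its diagonal torus, with coordinate characters
$\lambda_1,\dots,\lambda_n$. Recall that $S(L)=\Q[c_1,\dots,c_n]$, where $c_a$
is the $a$th elementary symmetric function of the $c_1(\lambda_s)$. Likewise
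$R(L)=\Q[\gamma_1,\dots,\gamma_n][\det^{-1}]$, where $\gamma_a$ is the $a$th
elementary symmetric function of the $\lambda_s-1$, and the $\gamma_a$ generate
$I_L$. Since $ch(\gamma_a)$ equals $c_a$ up to terms of higher degree, the
Chern character identifies $\wh{R(L)}=\Q[[\gamma_1,\dots,\gamma_n]]$ with
$\wh{S(L)}=\Q[[c_1,\dots,c_n]]$. We call this ring $\Lambda_L$, and extend
$ch^L$ linearly over it.

\begin{prop}\label{prop:GL}
For $Y\in\sV_L$ and $i\ge0$, the map $ch^L_Y$ sends $\wt K^L_i(Y)$ bijectively
onto $\wt{CH}_L(Y,i)$. The $S(L)$-module $CH^*_L(Y,i)$ is generated in bounded
degree.
\end{prop}
\begin{proof}
We start with the splitting principle ({\sl cf.} \cite{Merkurjev} for
$K$-theory). By (P3), $h^T_i(Y)=h^L_i(L/T\times Y)$. Let $B$ be the group of
upper triangular matrices. The map $L/T\times Y\to L/B\times Y$ is a composite
of equivariant torsors under vector bundles, and $L/B\times Y\to Y$ is an
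iterated projective bundle. By (P1) and (P4), $h^T_i(Y)$ is the direct sum of
copies of $h^L_i(Y)$ multiplied by the monomials
$\xi_1^{a_1}\cdots\xi_n^{a_n}$ with $0\le a_s\le n-s$. Here $\xi_s$ is
$\lambda_s$ or $c_1(\lambda_s)$. When $Y$ is a point, this says that these
monomials form a basis of $R(T)$ over $R(L)$, or of $S(T)$ over $S(L)$. Hence
\begin{equation}\label{eqn:flag}
\begin{aligned}
K^T_i(Y)&=K^L_i(Y)\otimes_{R(L)}R(T),\\
CH^*_T(Y,i)&=CH^*_L(Y,i)\otimes_{S(L)}S(T).
\end{aligned}
\end{equation}
In particular, $CH^*_L(Y,i)\subset CH^*_T(Y,i)$. As the basis of $S(T)$ is
homogeneous, it is also a basis of $\Lambda_T$ over $\Lambda_L$.

Let $x=ch^L_Y(\alpha)$ with $\alpha\in\wt K^L_i(Y)$. By
Corollary~\ref{cor:torus} and Lemma~\ref{lem:graded}(ii), the components of $x$
generate a finite $S(T)$-submodule of $CH^*_T(Y,i)$. This submodule is finite
over $S(L)$, and it contains the $S(L)$-module $\langle x\rangle$. So
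$x\in\wt{CH}_L(Y,i)$, by the same lemma.

We thus have a map $\wt K^L_i(Y)\to\wt{CH}_L(Y,i)$. By \eqref{eqn:flag}, its
base change along the faithfully flat map $\Lambda_L\to\Lambda_T$ is the
isomorphism of Corollary~\ref{cor:torus}. Hence it is bijective.

Finally, \eqref{eqn:flag} identifies $CH^*_L(Y,i)\otimes_{S(L)}\Q$ with
$CH^*_T(Y,i)\otimes_{S(T)}\Q$, which vanishes in large degrees by
Theorem~\ref{thm:torus}. The last assertion follows from the graded Nakayama
lemma.
\end{proof}

The next fact is well known, and we include a proof.

\begin{lem}\label{lem:finite}
If a linear algebraic group $G$ is a closed subgroup of $L$, then $S(G)$ is a
finite $S(L)$-module.
\end{lem}
\begin{proof}
As $S(L)$ is Noetherian, it suffices to embed $S(G)$ in a finite $S(L)$-module.
Passing to the algebraic closure of $k$ is injective on rational Chow groups
and does not change $S(L)$. So we may assume that $k$ is algebraically closed.

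Let $B_0$ be a Borel subgroup of the identity component of $G$, and let $T_0$
be a maximal torus of $B_0$. For a good pair $(V,E)$, the map $f:E/B_0\to E/G$
is smooth, projective and surjective, say of relative dimension $d$. If $\eta$
is an ample divisor class on $E/B_0$, then $y\mapsto f_*(\eta^df^*y)$ is
multiplication by a positive integer. Hence $S(G)$ embeds in $S(B_0)$. The map
from $B_0/T_0$ to a point is a composite of equivariant torsors under line
bundles, so $S(B_0)=S(T_0)$ by (P1) and (P3).

Since $T_0$ acts faithfully on $k^n$, the first Chern classes of its $n$
weights generate the algebra $S(T_0)$. Their elementary symmetric functions
are the images of $c_1,\dots,c_n$. So these generators are integral over
$S(L)$, and $S(T_0)$ is a finite $S(L)$-module.
\end{proof}

\section{Proofs Of The Main Theorem And Its Corollary}
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Embed $G$ as a closed subgroup of some $L=GL_n$. By (P3) and
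Proposition~\ref{prop:GL} for $Y=L\times^GX$, the $\Lambda_L$-linear extension
of $ch^G_X$ is an isomorphism
\begin{equation}\label{eqn:overL}
K^G_i(X)\otimes_{R(L)}\Lambda_L\xrightarrow{\ \cong\ }
CH^*_G(X,i)\otimes_{S(L)}\Lambda_L\ \subset\ \ov{CH}_G(X,i).
\end{equation}
We have to replace $L$ by $G$ in the two tensor products.

By Lemma~\ref{lem:finite}, $S(G)$ is a finitely generated graded $\Q$-algebra,
and its part of degree zero is $\Q$. Lemma~\ref{lem:graded} gives
\[
S(G)\otimes_{S(L)}\Lambda_L=\ov{S(G)}=\wh{S(G)}.
\]
This is a complete Noetherian local ring with maximal ideal $J_G\wh{S(G)}$.

Put $R'=R(G)\otimes_{R(L)}\Lambda_L$. When $X$ is a point and $i=0$, the map
\eqref{eqn:overL} is a ring isomorphism $R'\cong\wh{S(G)}$. So $R'$ is a
complete Noetherian local ring too. Since $I_L^m$ annihilates $R(G)/I_G^m$, we
have
\[
R'/I_G^mR'=\bigl(R(G)/I_G^m\bigr)\otimes_{R(L)}\wh{R(L)}=R(G)/I_G^m
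\]
for all $m\ge1$. The case $m=1$ shows that $I_GR'$ is the maximal ideal of
$R'$. Completeness then gives $R'=\varprojlim R(G)/I_G^m=\wh{R(G)}$.

Thus $ch^G_k$ extends by continuity to an isomorphism
$\wh{R(G)}\cong\wh{S(G)}$, which carries $I_G\wh{R(G)}$ onto $J_G\wh{S(G)}$.
Moreover, \eqref{eqn:overL} becomes an isomorphism
\[
\wt{ch}^G_X:\wt K^G_i(X)\xrightarrow{\ \cong\ }\wt{CH}_G(X,i).
\]
It is the $\wh{R(G)}$-linear extension of $ch^G_X$, so it does not depend on
the embedding of $G$. Reducing it modulo the $m$th power of the maximal ideal
gives
\begin{equation}\label{eqn:mod}
K^G_i(X)/I_G^mK^G_i(X)\ \cong\ CH^*_G(X,i)/J_G^mCH^*_G(X,i).
\end{equation}
The inverse limit of these maps is the isomorphism $\wh{ch}^G_X$, and the
square \eqref{eqn:main} commutes by construction.

The composite $\wt{CH}_G(X,i)\to\wh{CH^*_G(X,i)}\to\ov{CH}_G(X,i)$ is injective
by Lemma~\ref{lem:graded}(ii). So the right vertical arrow of \eqref{eqn:main}
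is injective, and hence so is the left one.

The map $ch^G_X$ and the inclusion $\wt{CH}_G\subset\ov{CH}_G$ respect products
and pull-backs. The same is therefore true of $\wt{ch}^G_X$, of its reductions
\eqref{eqn:mod}, and of their limit $\wh{ch}^G_X$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:RR}.}
By Proposition~\ref{prop:GL}, the module $CH^*_G(X,i)=CH^*_L(L\times^GX,i)$ is
generated in bounded degree over $S(L)$, and hence over $S(G)$. So
$\wh{CH^*_G(X,i)}=\ov{CH}_G(X,i)$ by Lemma~\ref{lem:graded}(i). For smooth $X$,
the Riemann-Roch map of \cite{EG3} and \cite{Krishna} is the Chern character
multiplied by $Td(X)\,Td(\mathfrak g)^{-1}$, where $\mathfrak g$ is the adjoint
representation. This factor is a unit of $\ov{CH}_G(X,0)$, so the corollary
follows from Theorem~\ref{thm:main}.
\hfill$\square$

\end{document}
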